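\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[french,english]{babel}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Zar}{{\rm Zar}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\ol}{\overline}

\title[The hyperbolic Bloch-Ochiai theorem]{A short proof of the Bloch-Ochiai theorem for compact Shimura varieties.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ullmo and Yafaev on holomorphic curves in compact Shimura varieties. It rests on classical complex geometry and uses neither o-minimality nor the Ax-Lindemann theorem.
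\end{abstract}

\selectlanguage{french}
\begin{abstract}
Nous donnons une preuve courte du th\'eor\`eme d'Ullmo et Yafaev sur les courbes holomorphes dans les vari\'et\'es de Shimura compactes, sans o-minimalit\'e ni th\'eor\`eme d'Ax-Lindemann.
\end{abstract}
\selectlanguage{english}
\tableofcontents

\section{Introduction.}

Entire curves in abelian varieties are described by a classical result of value distribution theory (\cite{Kobayashi}, 3.9.19).

\begin{teo}[Bloch-Ochiai]
An entire curve in a complex abelian variety is Zariski dense in a coset of some abelian subvariety.
\end{teo}

Ullmo and Yafaev \cite{UY} found a counterpart of this statement for compact Shimura varieties. Our purpose is to prove it by a direct argument.

Consider a Shimura datum $(\mathbf{G},X)$ whose group is $\mathbb{Q}$-anisotropic and a connected component $S=\Gamma\backslash X^+$ of an associated Shimura variety. The variety $S$ is projective, and $\Gamma$ acts through a discrete cocompact subgroup of $\Aut(X^+)^+$. Write $\pi\colon X^+\lto S$ for the uniformisation. By a theorem of Moonen (\cite{Moonen}, 4.3), an irreducible subvariety of $S$ is weakly special if and only if it is the image of a totally geodesic submanifold of $X^+$. We need nothing else about weakly special subvarieties.

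As in \cite{UY} and \cite{Gi}, we view $X^+$ as a bounded domain in $\CC^n$ through the Harish-Chandra embedding. Here $\CC^n$ is a Zariski open subset of the compact dual $X_c$.

\begin{teo}[Ullmo-Yafaev] \label{main}
Suppose that the image of a holomorphic map $f\colon\CC\lto\CC^n$ meets $X^+$, and put $C=f(\CC)\cap X^+$. Then every irreducible component of the Zariski closure $\Zar(\pi(C))$ is weakly special.
\end{teo}

By Moonen's theorem, this is a special case of the following statement, which is the one we prove. The lattice need not be arithmetic.

\begin{teo} \label{general}
Let $X\subset X_c$ be a hermitian symmetric domain in its compact dual, let $\Gamma\subset\Aut(X)^+$ be discrete and cocompact, and let $\pi$ be the map from $X$ to the projective variety $S=\Gamma\backslash X$. Let $f\colon\CC\lto X_c$ be holomorphic, with $C=f(\CC)\cap X\neq\emptyset$.

There is a closed connected totally geodesic complex submanifold $Y$ of $X$ such that
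$$
C\subset Y\qquad\text{and}\qquad \Zar(\pi(C))=\pi(Y).
$$
In particular $\Zar(\pi(C))$ is irreducible.
\end{teo}

The same conclusion follows for maps defined on $\CC^m$, by composing with an entire curve $\CC\lto\CC^m$ whose image is dense.

The proof in \cite{UY} counts the fundamental domains met by $C$, by means of volume estimates and Nevanlinna theory. It then applies the Pila-Wilkie theorem, the hyperbolic Ax-Lindemann theorem \cite{UY2} and a structure theorem of Ullmo \cite{U}, and ends with an induction. Giacomini \cite{Gi} obtains the volume bound from o-minimality and extends the method to non-compact Shimura varieties, which we do not treat; he relies on the same three theorems. When $X$ is a ball, Labourie and Mozes \cite{LM} determine even the topological closure of $\pi(C)$, using Ratner's theorem. None of these results is used below. Our main tools are the theorems of Frobenius and Stokes and the maximum principle.

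Several ideas are borrowed. Section \ref{group} adapts the mechanism by which Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN} prove Ax-Schanuel theorems: in a flat principal bundle, the connection form sends the tangent spaces of the Zariski closure of a horizontal germ to a fixed Lie algebra. We run it for an analytic closure over the source $\CC$ of $f$, so that the transcendence of $f$ does no harm. The use of the norm of a flat section in section \ref{fibre} is modelled on Griffiths' proof of the theorem of the fixed part \cite{Griffiths}. That section replaces the theorem that bi-algebraic subvarieties are totally geodesic (\cite{UY3}, and \cite{CM} for arbitrary cocompact lattices). The maximum principle for plurisubharmonic functions already appears in this context in the work of Chan and Mok \cite{CM}. Finally, proposition \ref{liouville} is akin to the fact that a bounded harmonic function on a Galois cover of a compact manifold is determined by its values on one orbit (see \cite{LS}).

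Here is the plan. In section \ref{prem} we take the smallest $\Gamma$-invariant analytic set containing a piece of the curve $z\mapsto(z,f(z),1)$, the last coordinate lying in a compactification of the complexified group of $X$. In section \ref{group} we show that a component of this set is generically a family of orbits $H\cdot f(z)$ of a single complex Lie group $H$. In section \ref{fibre} we show that one member $Y$ of the family is totally geodesic. Since $X$ is bounded and $z$ ranges over $\CC$, a Liouville argument, given in section \ref{prem}, prevents the curve from leaving $Y$.

\section{Preliminaries.} \label{prem}

We work in the setting of theorem \ref{general}. Using Selberg's lemma, we replace $\Gamma$ by a torsion-free subgroup of finite index, leaving $S$ and $\pi$ unchanged.

\subsection{Notations and standard facts.}

Let $G=\Aut(X)^+$, with Lie algebra $\Fg$. Through the adjoint representation, $G$ lies in its complexification $G_\CC$, which is a Zariski closed subgroup of ${\rm SL}(\Fg_\CC)$ acting algebraically on $X_c$. We give $X$ its Bergman metric, with K\"ahler form $\omega$. Each point of $X$ is the origin of a Harish-Chandra chart. This is a Zariski open subset $\CC^n\subset X_c$ containing $X$ as a bounded convex domain, stable under the rotations $x\mapsto e^{it}x$. See \cite{Mok}, Chapter 5.

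Analytic subsets are always closed and complex. We use their elementary properties freely: arbitrary intersections of analytic sets are analytic, so is the closure of the difference of two analytic sets, irreducible components form a locally finite family, and ideal sheaves are coherent. We also use Chow's theorem and the following three facts (see \cite{Chirka} and \cite{Demailly}).

\begin{itemize}
\item (Remmert) A proper holomorphic map sends an analytic set to an analytic set. If the former is irreducible, so is its image, and the dimension of the image is the generic rank of the map on that set.
\item (Maximum principle) If the restriction of a plurisubharmonic function to an analytic set has a local maximum at a point, this restriction is constant near that point.
\item (Stokes, Lelong) If $W$ is a compact analytic subset of pure dimension $k\geq1$ of a complex manifold, then $\int_W d\beta=0$ for every smooth $(2k-1)$-form $\beta$ on the manifold.
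\end{itemize}

\subsection{An invariant analytic set.}

Let $\PP$ be the projective space obtained by adding a hyperplane at infinity to the vector space $\End(\Fg_\CC)$. The group $\Gamma$ acts on
$$
M=\CC\times X\times\PP\qquad\text{by}\qquad\gamma(z,x,g)=(z,\gamma x,\gamma g).
$$
Let $p\colon M\lto X$ be the projection and $M_\infty\subset M$ the hypersurface where $g$ is at infinity. Choose an open disc $\Delta\subset f^{-1}(X)$ and put
$$
c(z)=(z,f(z),1)\qquad(z\in\Delta).
$$
Define $Z$ to be \emph{the smallest $\Gamma$-invariant analytic subset of $M$ containing $c(\Delta)$}, and let $Z^\circ$ be the set of smooth points of $Z$ outside $M_\infty$.

The set $Z\setminus Z^\circ$ is analytic, invariant and smaller than $Z$, so it does not contain $c(\Delta)$. By the identity theorem, shrinking $\Delta$ does not change $Z$. After shrinking $\Delta$ and translating the variable $z$, we may therefore assume that $c(\Delta)\subset Z^\circ$ and $0\in\Delta$. Put $x_0=f(0)$.

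Let $A$ be the irreducible component of $Z$ containing $c(\Delta)$, and let $\Lambda$ be its stabiliser in $\Gamma$. By minimality $Z=\Gamma A$, so $Z$ has pure dimension, say $d$. The set $A^\circ=A\cap Z^\circ$ is a connected manifold, stable under $\Lambda$.

\begin{lem} \label{proper}
For every $R\geq0$, the set $A_R=A\cap\{|z|\leq R\}$ is compact modulo $\Lambda$.
\end{lem}

\begin{proof}
As $\Gamma\backslash X$ and $\PP$ are compact, some compact set $Q\subset M$ satisfies $\Gamma Q=\{|z|\leq R\}$. It meets only finitely many components $\gamma_1A,\dots,\gamma_sA$ of $Z$. Given $a\in A_R$, choose $\gamma\in\Gamma$ with $\gamma a\in Q$. Then $\gamma A=\gamma_jA$ for some $j$, and the element $\gamma_j^{-1}\gamma$ of $\Lambda$ sends $a$ into the compact set $A_R\cap\gamma_j^{-1}Q$.
\end{proof}

\begin{prop} \label{liouville}
A bounded holomorphic function $\varphi$ on $X$ which vanishes on $\Lambda x_0$ vanishes on $f(\Delta)$.
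\end{prop}

\begin{proof}
Consider on $M$ the bounded $\Lambda$-invariant function
$$
u(z,x,g)=\sup_{\gamma\in\Lambda}|\varphi(\gamma x)|.
$$
The functions $\varphi\circ\gamma$ are equicontinuous by Cauchy's estimates, so $u$ is continuous, hence plurisubharmonic. By lemma \ref{proper} it has a maximum $\mu$ on $A_1$.

For $\epsilon>0$, the function $u_\epsilon=u-\epsilon\log\max(1,|z|)$ tends uniformly to $-\infty$ as $|z|\to\infty$. By lemma \ref{proper} it has a maximum on $A$. Suppose that this maximum exceeds $\mu$. The closed subset of $A$ where it is attained then lies in $\{|z|>1\}$, where $u_\epsilon$ is plurisubharmonic. By the maximum principle this subset is also open in $A$. This is impossible, since $A$ is connected and contains $c(0)$.

Letting $\epsilon\to0$ gives $u\leq\mu$ on $A$. So $u$ attains its maximum on $A$ and is constant there. As $u(c(0))=0$, we get $|\varphi(f(z))|\leq u(c(z))=0$ for $z\in\Delta$.
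\end{proof}

\subsection{Reduction to two statements.}

Let $F$ be an irreducible component through $c(0)$ of the fibre $A_0=A\cap\{z=0\}$, and put
$$
Y=p(F),\qquad k=\dim Y,\qquad W=\Lambda\backslash\Lambda Y.
$$
The map $p$ is proper on $A_0$, and $\Lambda F$ is a union of components of $A_0$. By Remmert's theorem, $Y$ and $\Lambda Y$ are analytic in $X$ and $Y$ is irreducible. By lemma \ref{proper}, $W$ is a \emph{compact} analytic subset of the K\"ahler manifold $\Lambda\backslash X$. It has pure dimension $k$.

The next two theorems are proved in sections \ref{group} and \ref{fibre} respectively. Lie subgroups are not assumed closed, and carry their own manifold structure.

\begin{teo} \label{subgroup}
There is a connected complex Lie subgroup $H$ of $G_\CC$, containing $\Lambda$, such that $A^\circ$ is the biholomorphic image of an open subset of $\CC\times H$ under $(z,h)\mapsto(z,hf(z),h)$.
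\end{teo}

\begin{teo} \label{geodesic}
In a suitable Harish-Chandra chart, $Y=L\cap X$ for a linear subspace $L\subset\CC^n$. The submanifold $Y$ is totally geodesic and contains $\Lambda x_0$.
\end{teo}

Let us deduce theorem \ref{general}. Put $V=\Zar(\pi(C))$. The analytic set $p^{-1}(\pi^{-1}(V))$ is $\Gamma$-invariant and contains $c(\Delta)$, so it contains $Z$. Hence $\pi(Y)\subset V$.

A linear form vanishing on $L$ is bounded on $X$ and vanishes on $\Lambda x_0$. Proposition \ref{liouville} therefore gives $f(\Delta)\subset L$. By the identity theorem, $f(\CC)$ lies in the Zariski closure $\ol L$ of $L$ in $X_c$, and so $C\subset\ol L\cap X=Y$.

Finally, $\pi(Y)$ is the image of $W$ under $\Lambda\backslash X\lto S$, so it is Zariski closed by the theorems of Remmert and Chow. It contains $\pi(C)$, and we conclude that $V=\pi(Y)$.

\section{Constructing a Lie subgroup.} \label{group}

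This section contains the proof of theorem \ref{subgroup}. Let
$$
\Omega=\{(z,x,g)\in M:\ g\in G_\CC,\ x=gf(z)\}.
$$
The conditions $g\in G_\CC$ and $x=gy$ define a Zariski closed set of triples $(y,x,g)$ in $X_c\times X_c\times\End(\Fg_\CC)$. Adding all triples with $g$ at infinity gives a Zariski closed subset of $X_c\times X_c\times\PP$. Substituting $y=f(z)$, we see that $\Omega\cup M_\infty$ is analytic in $M$. It is $\Gamma$-invariant and contains $c(\Delta)$, so $Z^\circ\subset\Omega$.

Forgetting $x$, we identify $\Omega$ with an open subset of the Lie group $\CC\times G_\CC$. Then $\Gamma$ acts by left translations and $c(z)=(z,1)$. The Maurer-Cartan form
$$
\theta=(dz,\ g^{-1}dg)
$$
is $\Gamma$-invariant. As $\det g=1$ on $G_\CC$, we may replace $g^{-1}$ by the adjugate matrix of $g$. This extends $\theta$ to a meromorphic form on $M$, with values in $\CC\oplus\End(\Fg_\CC)$ and with poles only along $M_\infty$.

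For $a\in Z^\circ$, consider the $d$-dimensional subspace
$$
\tau(a)=\theta(T_aZ)\subset\CC\oplus\Fg_\CC .
$$
It satisfies $\tau(\gamma a)=\tau(a)$ for $\gamma\in\Gamma$.

\begin{lem} \label{spread}
If a vector $w$ belongs to $\tau(c(z))$ for all $z\in\Delta$, then it belongs to $\tau(a)$ for all $a\in Z^\circ$.
\end{lem}

\begin{proof}
Let $Z_w=\{a\in Z^\circ:w\in\tau(a)\}$. The holomorphic vector fields on $M$ which preserve the ideal sheaf of $Z$ form a coherent sheaf. Hence, near any point of $M$, including the points of $M_\infty$, there are holomorphic vector fields $D_1,\dots,D_N$ which span $T_aZ$ at every smooth point $a$ of $Z$.

In such a neighbourhood, $Z_w$ is cut out in $Z^\circ$ by the minors of order $d+1$ of the matrix
$$
\big(w,\ \theta(D_1),\ \dots,\ \theta(D_N)\big).
$$
These minors become holomorphic after multiplication by a power of a local equation of $M_\infty$. Thus $Z_w$ is closed in $Z^\circ$ and is, locally on $M$, the difference of two analytic sets. Its closure in $M$ is therefore analytic. This closure is $\Gamma$-invariant and contains $c(\Delta)$, so it equals $Z$. Hence $Z_w=Z^\circ$.
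\end{proof}

\subsection{End of proof of theorem \ref{subgroup}.}

We apply the lemma twice. First take $w=\theta(c'(z))=(1,0)$. We find that the vector field $\partial/\partial z$ of $\CC\times G_\CC$ is tangent to $Z^\circ$. Its flow $(z,g)\mapsto(z+t,g)$ preserves $\theta$ and locally preserves $Z^\circ$, so $\tau$ is constant along its trajectories in $Z^\circ$. In particular $\tau(c(z))$ is a subspace $E$ independent of $z\in\Delta$. As $E$ contains $(1,0)$, we can write $E=\CC\oplus\Fh$ with $\Fh\subset\Fg_\CC$.

Next let $w$ range over $E$. Since $\dim E=d$, we find that $\tau(a)=E$ for all $a\in Z^\circ$. The left invariant vector fields given by $E$ are thus tangent to $Z^\circ$. So are their brackets, and it follows that $\Fh$ is a Lie subalgebra.

Let $H$ be the connected Lie subgroup with Lie algebra $\Fh$. The leaves of the left invariant distribution defined by $E$ are the left cosets of $\CC\times H$. Now $A^\circ$ is a connected integral manifold of this distribution and contains $(0,1)$. By the Frobenius theorem it is an open subset of $\CC\times H$. For $\gamma\in\Lambda$ we have $(0,\gamma)=\gamma c(0)\in A^\circ$, so $\gamma\in H$. This proves theorem \ref{subgroup}.

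\section{A geodesic fibre and application of Stokes' theorem.} \label{fibre}

It remains to prove theorem \ref{geodesic}. For $\eta\in\Fg_\CC$ and $y\in X$, write $\eta(y)$ for the velocity at $t=0$ of the path $e^{t\eta}y$, $t\in\RR$. Let $\sigma_y$ be the Cartan involution of $\Fg$ at $y$ and $\Fp_y$ its $(-1)$-eigenspace. The map $\xi\mapsto\xi(y)$ identifies $\Fp_y$ with $T_yX$, and the geodesics through $y$ are the paths $e^{t\xi}y$ with $\xi\in\Fp_y$.

By theorem \ref{subgroup}, the dense open subset $F^\circ=F\cap A^\circ$ of $F$ is identified with an open subset of $H$, on which $p$ is the orbit map $h\mapsto hx_0$. This map has constant rank, necessarily equal to $k$, and its differential at $h$ has image $\Fh(hx_0)$. It follows that the smooth points of $Y$ lying in $p(F^\circ)$ form a dense open subset $Y^\circ$ of $Y$, and that
\begin{equation} \label{tangent}
T_yY=\Fh(y)\qquad(y\in Y^\circ).
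\end{equation}

\begin{lem} \label{normalise}
Let $y\in Y^\circ$ and let $\xi\in\Fp_y$ satisfy $\xi(y)\in T_yY$. Then $\Ad(e^{t\xi})\Fh=\Fh$ for all $t\in\RR$.
\end{lem}

\begin{proof}
We may assume $k\geq1$, as otherwise $\xi=0$. Let $\kappa$ be the Killing form and $r=\dim\Fh$. For $x\in X$, the formula $\|\eta\|_x^2=-\kappa(\eta,\sigma_x\ol\eta)$ defines a hermitian norm on $\Fg_\CC$, hence on $\bigwedge^r\Fg_\CC$. The elements of $\Fp_x$ act by self-adjoint operators for this norm, and $\|gv\|_{gx}=\|v\|_x$ for $g\in G$. Fix a generator $v$ of the line $\bigwedge^r\Fh$ and put
$$
\rho(x)=\log\|v\|_x^2 .
$$

We first compute the Hessian of $\rho$. Given $\zeta\in\Fp_x$, write $v=\sum v_\lambda$ as an orthogonal sum of eigenvectors of $\zeta$ with distinct real eigenvalues $\lambda$. Then
$$
\rho(e^{t\zeta}x)=\log\|e^{-t\zeta}v\|^2_x=\log\sum_\lambda e^{-2\lambda t}\|v_\lambda\|_x^2 .
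$$
Differentiating twice at $t=0$ gives
$$
\nabla^2\rho\big(\zeta(x),\zeta(x)\big)=\frac{2}{\|v\|_x^4}\sum_{\lambda,\lambda'}(\lambda-\lambda')^2\,\|v_\lambda\|_x^2\,\|v_{\lambda'}\|_x^2 .
$$
This is non-negative, and vanishes only if $v$ is an eigenvector of $\zeta$. Since the metric is K\"ahler, every real tangent vector $w$ satisfies
\begin{equation} \label{levi}
2\,(i\partial\ol\partial\rho)(w,Jw)=\nabla^2\rho(w,w)+\nabla^2\rho(Jw,Jw),
\end{equation}
where $J$ is the complex structure. In particular $i\partial\ol\partial\rho\geq0$.

Each $\gamma\in\Lambda$ belongs to $H$, so it multiplies $v$ by a scalar, and $\rho\circ\gamma-\rho$ is constant. The form $\ol\partial\rho$ therefore descends to $\Lambda\backslash X$, and Stokes' theorem gives
$$
\int_W i\partial\ol\partial\rho\wedge\omega^{k-1}=\int_W d\big(i\ol\partial\rho\wedge\omega^{k-1}\big)=0 .
$$
Up to a positive constant, the left side is the integral of the trace of $i\partial\ol\partial\rho$ restricted to $W$. A semi-positive form with zero trace is zero. So $i\partial\ol\partial\rho$ restricts to zero on the smooth locus of $\Lambda Y$ and, by continuity, on $Y^\circ$.

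Now take $w=\xi(y)$ in (\ref{levi}). Both terms on the right must vanish, so $v$ is an eigenvector of $\xi$. Thus $e^{t\xi}$ preserves the line $\bigwedge^r\Fh$, and hence $\Fh$.
\end{proof}

\subsection{End of proof of theorem \ref{geodesic}.}

Let $y(t)=e^{t\xi}y$, with $\xi\in\Fp_y$, be a geodesic tangent to $Y$ at a point $y\in Y^\circ$. By (\ref{tangent}) there is $\eta\in\Fh$ with $\eta(y)=\xi(y)$. Then
$$
y'(t)=(e^{t\xi})_*\,\eta(y)=\eta_t(y(t)),\qquad\text{where }\eta_t=\Ad(e^{t\xi})\eta .
$$
By lemma \ref{normalise} we have $\eta_t\in\Fh$, so by (\ref{tangent}) the time-dependent vector field $\eta_t$ is tangent to $Y^\circ$. By uniqueness for ordinary differential equations, $y(t)\in Y^\circ$ for small $t$. Hence $Y^\circ$ is totally geodesic.

Take the Harish-Chandra chart with origin at a point $o\in Y^\circ$, and let $L=T_oY\subset\CC^n$. The riemannian exponential map of $X$ at $o$ sends a small ball centred at $0$ in $L$ onto a neighbourhood $B$ of $o$ in $Y$. The rotations are isometries which fix $o$ and preserve this ball, so they preserve $B$.

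Let $y\in B$. The set $\{s\in\CC:sy\in X\}$ is open and convex. Its analytic subset $\{s:sy\in Y\}$ contains the unit circle, so the two sets are equal. Differentiating $s\mapsto sy$ at $s=0$ shows that $y\in L$. Thus $B\subset L$, and $B$ is open in $L$ because both have dimension $k$. The irreducible analytic sets $Y$ and $L\cap X$ agree near $o$, so $Y=L\cap X$. The second fundamental form of this submanifold vanishes on the dense subset $Y^\circ$, hence everywhere.

Finally, the holomorphic map $h\mapsto hx_0$ from the connected manifold $H$ to $X_c$ sends the non-empty open set $F^\circ$ into the Zariski closure $\ol L$ of $L$. By the identity theorem $Hx_0\subset\ol L$. Since $\Lambda\subset H$, we obtain $\Lambda x_0\subset\ol L\cap X=Y$. This proves theorem \ref{geodesic}, and with it theorems \ref{general} and \ref{main}.

\end{document}
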